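\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lip}{\mathrm{Lip}}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Heat Diffusion on Periodic Spaces of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a symmetric space of noncompact type and rank at least four. Consider a Riemannian metric on $X$ which is invariant under an irreducible cocompact lattice and is close to the symmetric metric. We find the asymptotics, in mean, of its heat kernel when $t\to\infty$ and the distance between the two points is comparable to $t$. The leading term is a function of the time and the vector-valued distance, multiplied by one factor for each endpoint. In the region which carries the heat, this function is Gaussian for an effective Euclidean metric on the Cartan subspace, given by a leafwise Hodge inner product.
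\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected semisimple Lie group with trivial center and no compact factors. Let $X=G/K$ be its symmetric space, with basepoint $o$ and Killing metric $g_0$. Let $\Gamma\subset G$ be a torsion-free irreducible cocompact lattice. Given a $\Gamma$-invariant metric $g$ on $X$, let $k(t,x,y)$ be the kernel of $e^{t\Delta_g}$.

Write $G=KAN$, and let $M$ be the centralizer of $A$ in $K$. Let $\fa$ be the Lie algebra of $A$, $r$ its dimension, $\fa_+$ the open positive chamber and $\rho$ the half-sum of the positive roots. Let $w_0\in K$ represent the longest Weyl element and put $\iota=-w_0$. Give $\Omega=\Gamma\backslash G$ its invariant probability measure. Modulo $\Gamma$, any pair of points has the form
\[
(x,y)=(\omega o,\omega e^Ho),\qquad \omega\in\Omega/M,\quad H=H(x,y)\in\overline{\fa_+}.
\]
For $H\in\fa_+$, one can think of $\omega$ as the Weyl chamber at $x$ which points to $y$, and of $\omega e^Hw_0$ as the chamber at $y$ which points to $x$. If $g=g_0$ and $H/t$ stays in a compact subset of $\fa_+$, then by \cite{AJ}
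\begin{equation}\label{AJ}
k(t,x,y)\sim c(H/t)\,t^{-r/2}\,e^{-\rho(H)-|\rho|^2t-|H|^2/(4t)}\qquad(t\to\infty).
\end{equation}

One would like to know what becomes of (\ref{AJ}) when the metric is only periodic. For $\Z^k$-periodic metrics, Lott \cite{Lott} showed that the bulk of the heat sees an effective Euclidean metric, defined by Hodge theory. He asked for an extension to nonabelian deck groups, such as surface groups, where the relevant distances should be of order $t$. We give such an extension for lattices of rank at least four and metrics near $g_0$.

To state it, write the elements of $S=AN$ as $s=e^{a(s)}n(s)$. The left Haar measure $ds=da\,dn$ corresponds to $\vol_{g_0}$ under $s\mapsto so$. For $\mu\in\fa_+^*$, put
\begin{equation}
\Lambda(\mu)=\lim_{t\to\infty}\frac1t\log\int_\Omega\int_S k(t,\omega o,\omega so)\,e^{(\rho+\mu)(a(s))}\,ds\,d\omega.
\end{equation}
On a given compact convex subset of $\fa_+^*$, and for $g$ near $g_0$, we will see that the limit exists and is real-analytic with positive Hessian.

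\begin{definition}
If $v=\nabla\Lambda(\mu)$, put $I(v)=\mu(v)-\Lambda(\mu)$. Put $\ell=\nabla\Lambda(\rho)$. The inner product $\langle\cdot,\cdot\rangle_{\fa^*}$ is half of the Hessian of $\Lambda$ at $\rho$, and $\langle\cdot,\cdot\rangle_{\fa}$ is its dual.
\end{definition}

\begin{proposition}\label{main}
Suppose that $r\ge4$. Let $B\subset\fa_+$ be compact and $\iota$-invariant. Then for all $\Gamma$-invariant metrics $g$ in a $C^\infty$-neighborhood of $g_0$, there is a continuous map $v\mapsto\Phi_v$ from $B$ to $L^2(\Omega/M)$, with $\Phi_v>0$ almost everywhere, such that
\begin{equation}\label{mainformula}
\int_\Omega\Big|\,t^{r/2}e^{\rho(H)+tI(v)}\,k(t,\omega o,\omega e^Ho)-\Phi_v(\omega)\,\Phi_{\iota v}(\omega e^Hw_0)\Big|\,d\omega\longrightarrow0
\end{equation}
as $t\to\infty$, uniformly in $v=H/t\in B$.
\end{proposition}

Most of the heat lies within $O(\sqrt t)$ of $H=t\ell$, and there the answer has the same form as in the abelian case. Put $\chi=d\vol_g/d\vol_{g_0}$ and $\bar\chi=\int_\Omega\chi$. Let $\Phi$ be the multiple of $\Phi_\ell$ for which $d\mathbf m=\bar\chi^{-1}\Phi\chi\,d\omega$ is a probability measure. Let $dH$ be the Lebesgue measure of $\langle\cdot,\cdot\rangle_\fa$, and write $d\vol_{g_0}=J(H)\,dk\,dH$ in polar coordinates, with $dk$ the probability measure on $K$.

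The $S$-orbits foliate $\Omega/M$. The leaves are covered by $X$ and so carry the metric $g$. Each $\lambda\in\fa^*$ defines a closed leafwise $1$-form $\alpha_\lambda=d(\lambda\circ a)$.

\begin{proposition}\label{bulk}
Suppose that $r\ge4$ and that $g$ is near $g_0$. Then as $t\to\infty$,
\[
\int_{\fa_+}\!\int_\Omega\bigg|J(H)\,k(t,\omega o,\omega e^Ho)-\frac{\Phi(\omega)\Phi(\omega e^Hw_0)}{\bar\chi\,(4\pi t)^{r/2}}\,
e^{-\frac{\langle H-t\ell,H-t\ell\rangle_\fa}{4t}}\bigg|\,d\omega\,dH\longrightarrow0.
\]
For each $\lambda\in\fa^*$ there is a continuous, leafwise smooth function $u$ on $\Omega/M$ such that $\alpha_\lambda-du$ has constant leafwise divergence, and
\begin{equation}\label{hodge}
\langle\lambda,\lambda\rangle_{\fa^*}=\int|\alpha_\lambda-du|_g^2\,d\mathbf m.
\end{equation}
\end{proposition}

\noindent{\bf Examples.}\\
1. If $g=g_0$ then $\Lambda(\mu)=|\mu|^2-|\rho|^2$ and $\Phi_v$ is constant. This gives (\ref{AJ}).\\
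2. The results apply to all torsion-free cocompact lattices in $\mathrm{PSL}(n,\R)$ for $n\ge5$, and to the irreducible ones in $\mathrm{PSL}(2,\R)^n$ for $n\ge4$.\\
3. Proposition \ref{bulk} fails in rank one. It implies that the limiting direction of Brownian motion has an absolutely continuous law. This is false when $g$ and $g_0$ are nonisotopic hyperbolic metrics on a closed surface \cite{Mostow}. Taking products shows that irreducibility is also needed.

\medskip

For abelian deck groups, Lott's result has been refined in \cite{KoS,MT}. For nilpotent groups, see \cite{Alex,Katsuda}. In negative curvature, Ledrappier and Lim \cite{LL} found the asymptotics for fixed $x$ and $y$, following work of Gou\"ezel and Lalley on hyperbolic groups; see \cite{Gouezel}, where the corresponding problem for lattices in semisimple groups is raised. In higher rank there are limit theorems for the law of $H$ \cite{LePage,BQ}. These concern the integral of the kernel over sets of exponentially large volume. We know of no earlier asymptotic formula for the kernel itself when $\Gamma$ is an irreducible lattice of higher rank and $g$ is not symmetric.

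The rank enters as follows. A Brownian path from $x$ to $y$ stays near a flat, in which it has a drift and $r-1$ transverse directions. It thus resembles a directed polymer. Formula (\ref{mainformula}) is the analog of Sinai's local limit theorem for polymers in weak disorder \cite{Sinai,Vargas}, which needs three transverse dimensions. The polymer proofs use independence of the environment. Here the environment is the restriction of a periodic metric to a flat, and we only have exponential mixing to work with. We replace independence by an induction on scales, in the spirit of \cite{FS,BK}. The spectral gap in Lemma \ref{gap} is of the type introduced by Le Page \cite{LePage}, and variance formulas like (\ref{hodge}) are known in negative curvature \cite{Led}.

Our method is perturbative, and the neighborhood of $g_0$ depends on $B$. We do not claim uniformity in $\omega$. Nor do we treat the walls of $\fa_+$, or ranks two and three. The polymer analogy suggests that (\ref{mainformula}) usually fails in those ranks.

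\section{Proof of Proposition \ref{main}}

We begin with two known facts about $\Omega$. For $h\in G$, put $|h|=d_{g_0}(o,ho)$ and $(\pi(h)F)(\omega)=F(\omega h)$. Let $\|F\|_\Lip$ be the sum of the sup norm and the Lipschitz constant, for a left-invariant metric on $G$. Give $N$ the left-invariant metric defined by the Killing form and the Cartan involution, and let $\|n\|$ be the distance from $n$ to the identity. If $F_1$ and $F_2$ have mean zero then
\begin{equation}\label{mix}
\Big|\int_\Omega F_2\,\pi(h)F_1\Big|\le Ce^{-c|h|}\|F_1\|_\Lip\|F_2\|_\Lip.
\end{equation}
Also, for large $\sigma$ there is a probability measure $\varpi_\sigma$ on $\{\|n\|\le e^{\sigma/2}\}$ such that for all $F$ of mean zero,
\begin{equation}\label{equi}
\sup_\omega\Big|\int F(\omega n)\,d\varpi_\sigma(n)\Big|\le Ce^{-c\sigma}\|F\|_\Lip.
\end{equation}
These are exponential mixing and the equidistribution of horospheres \cite[Section 2.4]{KM}. They hold because an irreducible lattice has a strong spectral gap; see \cite[Section 1]{KS}. The Lipschitz versions follow from the smooth ones by mollifying.

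Fix a compact convex $\iota$-invariant set $\cD\subset\fa_+^*$ whose interior contains $\rho$ and $B/2$. Constants and limits will be uniform in $\mu\in\cD$ and in $g$ near $g_0$.

\subsection{Kernels and homogeneous models}

By a \emph{kernel} we mean a $\Gamma$-invariant function $Q(x,y)$ plus a multiple of the identity operator. In integrals over $S$, the identity is a point mass at $s=e$. Kernels are composed using $\vol_{g_0}$, and $Q^T(x,y)=Q(y,x)$. Put
\[
Q^\mu_s(\omega)=Q(\omega o,\omega so)\,e^{(\rho+\mu)(a(s))},\qquad \Op_\mu(Q)=\int_SQ^\mu_s\,\pi(s)\,ds,
\]
and $|Q|_b=\int_Se^{b|s|}\|Q(\cdot\,o,\cdot\,so)\|_\Lip\,ds$. The map $\Op_\mu$ is multiplicative, and its values preserve $M$-invariance. By the Leibniz rule, there is a constant $b_0$ such that
\begin{equation}\label{leibniz}
|Q_1\cdots Q_m|_b\le\prod_i|Q_i|_{b+b_0}.
\end{equation}

The kernels $p_t(x,y)=\chi(x)^{1/2}k(t,x,y)\chi(y)^{1/2}$ are symmetric and form a semigroup. Write $p^0_t$ when $g=g_0$. For $1\le u\le2$, the kernel $p_u$ and its gradient satisfy Gaussian upper bounds, uniformly for $g$ near $g_0$. Hence for each $b$, the norms $|p_u|_b$ are bounded and $|p_1-p_1^0|_b\to0$ as $g\to g_0$.

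For a $K$-bi-invariant function $f$, the Abel transform
$\cA f(a)=e^{\rho(a)}\int_Nf(e^an)\,dn$
is Weyl-invariant. Every Weyl-invariant function in $C_c^\infty(\fa)$ is the transform of a smooth compactly supported $f$ \cite[Chapter IV]{Helgason}. Replacing $f(h)$ by $f(h^{-1})$ replaces $\cA f(a)$ by $\cA f(-a)=\cA f(\iota a)$. Write $\langle F_1,F_2\rangle=\int_\Omega F_1F_2$. Taking $f(h)=\int_\Omega Q(\omega o,\omega ho)\,d\omega$ gives
\begin{equation}\label{sym}
\langle\Op_\mu(Q)1,1\rangle=\int_\fa\cA f(a)e^{\mu(a)}da=\langle\Op_{\iota\mu}(Q^T)1,1\rangle.
\end{equation}

A \emph{model at $\mu$} is a $G$-invariant kernel
\[
L_0=e^{|\rho|^2-|\mu|^2}p_1^0+\kappa\qquad\text{with }\Op_\mu(L_0)1=1.
\]
Here $\kappa$ lies in a small ball of a fixed finite-dimensional space of real, smooth, $G$-invariant kernels of finite range. This space is chosen below and is closed under transposition. Then $\nu(s)=(L_0)^\mu_s$ is a positive probability density on $S$.

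Let $s_m=e^{a_m}n_m$ be the product of $m$ independent samples of $\nu$. Put $v=\E a_1$ and $\hat\nu(\lambda)=\E e^{i\lambda(a_1)}$. If $\kappa=0$ then $a_1$ is Gaussian with mean $2\mu$. So in general $v$ lies in a fixed compact subset of $\fa_+$, the function $\hat\nu$ is rapidly decreasing, and
\begin{equation}\label{nuhat}
|\hat\nu(\lambda)|\le e^{-c\min(1,|\lambda|^2)},\qquad\int|\hat\nu|^m\,d\lambda\le Cm^{-r/2}.
\end{equation}

\begin{lemma}\label{model}
For a small fixed $\theta>0$ and all $m\ge1$,
\[
\E\|n_m\|^\theta\le C,\qquad \E\big\|\Ad(s_m^{-1})|_\fn\big\|^\theta\le Ce^{-cm},\qquad\nu^{*m}\le Cm^{-r/2}.
\]
If $m\to\infty$ with $H-mv$ bounded, then
\begin{equation}\label{modelLLT}
L_0^m(o,e^Ho)=\beta_\mu\,m^{-r/2}e^{-(\rho+\mu)(H)}(1+o(1)).
\end{equation}
Here $\beta_\mu=c_0\,\mathbf c(-i\mu)^{-1}(\det\operatorname{Cov}a_1)^{-1/2}$, with $c_0>0$ a constant and $\mathbf c$ the Harish-Chandra function.
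\end{lemma}

\begin{proof}
For small $\theta$ and each positive root $\alpha$, we have $\E e^{-\theta\alpha(a_m)}\le e^{-cm}$. If $n^{(i)}$ is the $N$-part of the $i$-th sample then
\[
\|n_m\|\le\sum_i\|n^{(i)}\|\max_\alpha e^{-\alpha(a_m-a_i)}.
\]
This gives the first bound. As $\|\Ad(n)\|\le C(1+\|n\|)^C$, the second follows from the Cauchy--Schwarz inequality, after decreasing $\theta$. The density of $a_{m-1}$ is $O(m^{-r/2})$ by (\ref{nuhat}), and $\sup_n\nu(e^an)$ is integrable in $a$. This gives the third bound.

For (\ref{modelLLT}), insert Harish-Chandra's series into the spherical inversion formula and shift the contour by $i\mu$, as in \cite[Chapter IV, \S7]{Helgason}. Since $\alpha(H)\ge cm$ for all positive roots, one finds that $e^{(\rho+\mu)(H)}L_0^m(o,e^Ho)$ is a constant times
\[
\int_{\fa^*}\hat\nu(-\lambda)^me^{i\lambda(H)}\,\mathbf c(-\lambda-i\mu)^{-1}\big(1+O(e^{-cm})\big)\,d\lambda.
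\]
The function $\mathbf c(-\lambda-i\mu)^{-1}$ is continuous, has polynomial growth and is positive at $\lambda=0$. Now rescale $\lambda$ by $\sqrt m$ and use dominated convergence.
\end{proof}

We take $\theta$ so small that also $\|n(s)\|^\theta+\|\Ad(s^{-1})\|^\theta\le Ce^{|s|}$.

\subsection{The choice of the model}

Let $\cB$ be the dual of the H\"older space $C^\theta(\Omega/M)$. It contains $L^2(\Omega/M)$. The operator $\Op_\mu(Q)$ extends to $\cB$ as the adjoint of $\Op_{-\mu}(Q^T)$. It is holomorphic in $\mu$, with norm at most $C|Q|_b$ for a suitable $b$. Let $E$ be the projection $F\mapsto\langle F,1\rangle1$.

\begin{lemma}\label{gap}
If $\kappa=0$ then $\|\Op_\mu(L_0)^m-E\|_\cB\le Ce^{-cm}$.
\end{lemma}

\begin{proof}
The predual operator is $\mathcal Pu(\omega)=\E\,u(\omega s_1^{-1})$. Put $P=MAN$ and identify $\Omega/M$ with $\Gamma\backslash(X\times G/P)$. Then
\[
\mathcal P^mu(x,\xi)=\int q_m(x,y,\xi)\,u(y,\xi)\,dy,
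\]
where $q_m$ and its first derivatives have Gaussian decay in $d(x,y)$.

Let $d_x$ be the Riemannian metric on $G/P$ attached to $x$, invariant under the stabilizer of $x$. Take $x=\omega o$, $y=\omega s^{-1}o$ and $\xi=\omega P$. The differential at $\xi$ of the identity map from $d_x$ to $d_y$ is the action of $\Ad(s)$ on $\mathfrak g/\mathfrak p\cong\fn^*$. The second derivatives are $O(e^{C|s|})$. So by Lemma \ref{model}, given $\epsilon>0$ there is an $m$ such that
\[
\int q_m(x,y,\xi)\,d_y(\xi,\xi')^\theta\,dy\le\epsilon\,d_x(\xi,\xi')^\theta
\]
whenever $d_x(\xi,\xi')$ is small enough. Hence for some $m$,
\[
\|\mathcal P^mu\|_{C^\theta}\le\tfrac12\|u\|_{C^\theta}+C\|u\|_\infty.
\]
As $\mathcal P$ is a Markov operator, it is power-bounded and quasi-compact on $C^\theta$ \cite{Hennion}.

Suppose that $\mathcal Pu=\zeta u$ with $|\zeta|=1$ and $u\ne0$. By strict convexity of $L^2$, we have $\pi(s)u=\zeta u$ for all $s\in S$. Thus $\zeta=1$, and $u$ is constant by (\ref{mix}). This proves the estimate for each $\mu$. It is uniform by continuity in $\mu$.
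\end{proof}

We can now apply analytic perturbation theory. For $g$ near $g_0$ and $\mu$ in a fixed complex neighborhood of $\cD$, the operator $\Op_\mu(p_1)$ has a simple dominant eigenvalue $e^{\Lambda(\mu)}$, and for integer $t$,
\begin{equation}\label{annealed}
\langle\Op_\mu(p_t)1,1\rangle=Z(\mu)^{-1}e^{t\Lambda(\mu)}\big(1+O(e^{-ct})\big).
\end{equation}
The functions $\Lambda$ and $Z$ are holomorphic, and real for real $\mu$. They tend to $|\mu|^2-|\rho|^2$ and to $1$ as $g\to g_0$. By (\ref{sym}) they are $\iota$-invariant. This $\Lambda$ is the function in the introduction. Its gradient is a diffeomorphism from the interior of $\cD$ onto a neighborhood of $B$.

Let $\phi_\mu\in\cB$ be the eigenvector with $\langle\phi_\mu,1\rangle=1$. It is continuous in $\mu$. For real $\mu$ it is a positive measure, being a limit of positive multiples of $\Op_\mu(p_t)1$. By simplicity and the semigroup property, $\Op_\mu(p_u)\phi_\mu=e^{u\Lambda(\mu)}\phi_\mu$ for all real $u\ge1$.

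Fix $\mu\in\cD$, and put $L=e^{-\Lambda(\mu)}p_1$ and $Z=Z(\mu)$. We choose the model so that
\begin{equation}\label{jet}
\hat\nu(\lambda)=e^{\Lambda(\mu+i\lambda)-\Lambda(\mu)}+O(|\lambda|^3).
\end{equation}
To see that this can be done, consider the map which sends $\kappa$ to the $2$-jet at $\mu$ of $\mu'\mapsto\int\cA\kappa(a)e^{\mu'(a)}da$. If it were not onto, there would be a nonzero polynomial $q$ with $\sum_wq(wa)e^{\mu(wa)}=0$ for all $a$, the sum being over the Weyl group. This is impossible because $\mu$ is regular. As $\cD$ is compact, one finite-dimensional space of $\kappa$'s serves for all $\mu$, and we can take $\kappa\to0$ as $g\to g_0$. By (\ref{jet}), $v=\nabla\Lambda(\mu)$ and $\operatorname{Cov}a_1$ is the Hessian of $\Lambda$ at $\mu$.

Let $z$ be a variable and define $V$ by
\begin{equation}\label{V}
1-zL=Z(1-zL_0-V),\qquad V=(1-Z^{-1})+z(Z^{-1}L-L_0).
\end{equation}
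The coefficients of $V$ tend to zero in each norm $|\cdot|_b$ as $g\to g_0$. By (\ref{sym}), the \emph{transposed data} $(\iota\mu,L,L_0^T,V^T)$ satisfy the same conditions as $(\mu,L,L_0,V)$.

We will expand in $V$ and sort the terms by the lengths of the runs of $L_0$. Put
\[
\delta=\frac1{30r},\qquad\eta=\frac\delta{100},\qquad R_j=64^{(1+\eta)^j}\quad(j\ge0).
\]
Let $\vartheta$ be a smooth nonincreasing function which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put
\[
\cG=\sum_{m\ge0}(zL_0)^m,\qquad\cG_{<j}=\sum_{m\ge0}\vartheta(m/R_j)(zL_0)^m,
\]
and $\cG_j=\cG_{<j+1}-\cG_{<j}=\sum_mc_m(zL_0)^m$. The coefficients $c_m$ lie in $[0,1]$ and vanish unless $R_j<m<2R_{j+1}$.

For a polynomial $Q$ in $z$ whose coefficients are kernels, and for $\lambda\in\fa^*$ and $|z|=1$, put
\[
\hat Q(\lambda,z)=\langle\Op_{\mu+i\lambda}(Q)1,1\rangle,\qquad\tau=|1-z\hat\nu(\lambda)|.
\]
Summing by parts once and three times gives
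\begin{equation}\label{Ghat}
|\hat\cG_j(\lambda,z)|\le C|\hat\nu(\lambda)|^{R_j}\min\big(\tau^{-1},R_j^{-2}\tau^{-3}\big).
\end{equation}

\begin{lemma}\label{self}
Let $\lambda\in\fa^*$ and $|z|=1$, and let kernels act by $\Op_{\mu+i\lambda}$. If $F\in L^2(\Omega/M)$ satisfies $F=1+\cG_{<j}VF$, then
\[
|\langle VF,1\rangle|\le C(\tau^{3/2}+e^{-cR_j})\|F\|_2.
\]
If $(\lambda,z)=(0,1)$, then also $\|F-\phi_\mu\|_\cB\le Ce^{-cR_j}\|F\|_2$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ is small. By (\ref{nuhat}) we then have $|\lambda|^2\le C\tau$. The operator $L_0$ commutes with $E$ and is close to the operator in Lemma \ref{gap}. So $\cG^\perp=\sum_m(zL_0)^m(1-E)$ converges exponentially fast on $\cB$ for $|z|\le1$. Put
\[
F_\infty=(1-\cG^\perp V)^{-1}1,\qquad\Sigma=\langle VF_\infty,1\rangle.
\]
Then $\langle F_\infty,1\rangle=1$ and $(1-zL_0-V)F_\infty=(1-z\hat\nu-\Sigma)1$. For $|z|<1$, equations (\ref{V}) and (\ref{annealed}) give
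\[
\frac1{1-z\hat\nu-\Sigma}=Z\langle(1-zL)^{-1}1,1\rangle=\frac{1+O(|\lambda|)}{1-ze^{\Lambda(\mu+i\lambda)-\Lambda(\mu)}}+O(1).
\]
Take reciprocals, use (\ref{jet}) and let $|z|\to1$. This gives
\[
|\Sigma|\le C(\tau|\lambda|+\tau^2+|\lambda|^3)\le C\tau^{3/2}.
\]
In particular, $\Sigma=0$ and $F_\infty=\phi_\mu$ when $(\lambda,z)=(0,1)$.

The equation for $F$ implies that $F=\langle F,1\rangle1+\cG_{<j}(1-E)VF$. Hence
\[
F=\langle F,1\rangle\big(F_\infty+O(e^{-cR_j})\big)\quad\text{in }\cB,
\]
which gives the first claim. The second follows from this and the identity $\langle F,1\rangle=1+\hat\cG_{<j}\langle VF,1\rangle$.
\end{proof}

\subsection{Decorrelation along flats}

Let $Y$ be either $S$ or $S/N=A$. Let $\cE$ be the Banach space of measurable functions $f(t,\omega,y)$ on $\Z\times\Omega\times Y$ with the norm
\[
\|f\|=\sup_{t\in\Z,\ a\in\fa}\|f(t,\omega,e^an)\|_{L^2(d\omega\,dn)}.
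\]
The variable $n$ is omitted if $Y=A$. We call these $L^2$-spaces the \emph{fibers}. Put
\[
(zf)(t,\omega,y)=f(t-1,\omega,y),\qquad(\Pi(s)f)(t,\omega,y)=f(t,\omega s,s^{-1}y).
\]
Each $\Pi(s)$ permutes the fibers unitarily, and $N$ preserves every fiber. A kernel $Q$ acts on $\cE$ by $\int Q^\mu_s\,\Pi(s)\,ds$. The norm of an operator will always mean the larger of its values for the two choices of $Y$.

When $Y=A$, a function $z_0^{-t}e^{-i\lambda(a)}F(\omega)$ with $|z_0|=1$ and $F\in L^2(\Omega/M)$ will be called a \emph{mode}. On modes, kernels act by $\Op_{\mu+i\lambda}$ and $z$ acts by $z_0$.

When $Y=S$, we identify a series of kernels $\sum_tz^tQ_t$, having no identity terms, with the function $(Q_t)^\mu_s(\omega)$. Operators then act by left multiplication. Put $\psi_t(h)=\int_\Omega|Q_t(\omega o,\omega ho)|^2d\omega$. The square of the norm of the series is $\sup_{t,a}e^{(\rho+2\mu)(a)}\cA\psi_t(a)$. Consequently,
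\begin{equation}\label{transpose}
\text{transposition is an isometry from the norm at $\mu$ to the norm at $\iota\mu$.}
\end{equation}
By Lemma \ref{model}, the norm of $L_0^m$ as an element of $\cE$ is $O(m^{-r/2})$.

The variation of $f$ along horospheres is measured by
\[
[f]=\sup_{n\ne e}\frac{\|\Pi(n)f-f\|}{\|n\|^\theta}.
\]
We have $[\Pi(s)f]\le\|\Ad(s^{-1})|_\fn\|^\theta[f]$. Since $\nu$ is smooth with Gaussian decay, $[L_0f]\le C\|f\|$. So by Lemma \ref{model} there is a $c_1>0$ such that
\begin{equation}\label{flat}
[L_0^mf]\le Ce^{-2c_1m}\|f\|\qquad(m\ge1).
\end{equation}
Put $\|f\|_j=\|f\|+e^{c_1R_j}[f]$. These norms increase with $j$. For an operator, let $\|\cdot\|_{(j)}$ be its norm from $\|\cdot\|_j$ to $\|\cdot\|$, and $\|\cdot\|_{(j,j)}$ its norm from $\|\cdot\|_j$ to itself. By (\ref{flat}),
\begin{equation}\label{Gflat}
\|\cG_jf\|_j\le\|\cG_jf\|+Ce^{-c_1R_j}\|f\|\le CR_{j+1}\|f\|.
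\end{equation}

\begin{lemma}\label{decor}
Let $F_1,F_2$ be functions on $\Omega$ of mean zero, let $b\in\fa$ and let $i$ be large. In any fiber, the inner product of $\Pi(e^b)(F_1f_1)$ with $F_2f_2$ is bounded in absolute value by
\[
Ce^{-c\min(|b|,R_i)}\|F_1\|_\Lip\|F_2\|_\Lip\|f_1\|_i\|f_2\|_i.
\]
\end{lemma}

\begin{proof}
Normalize the four norms to be $1$ and put $\sigma=c_1R_i$. There is a positive root $\alpha$ with $|\alpha(b)|\ge c|b|$. After moving $\Pi(e^b)$ to the other side if necessary, we may assume that $\alpha(b)\ge0$. Put $\varsigma=\min(\alpha(b),\sigma)$ and $D=e^{\epsilon\varsigma}$, with $\epsilon>0$ small. Let $e_\alpha$ be a unit vector in the root space.

For $|q|\le D$, the operator $\Pi(\exp qe_\alpha)$ moves each of $\Pi(e^b)(F_1f_1)$ and $f_2$ by $O(De^{-\varsigma})$. Averaging over $q$, we see that the inner product is at most $\|F^Df_2\|+O(De^{-\varsigma})$, where
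\[
F^D=\frac1D\int_0^D\pi(\exp qe_\alpha)F_2\,dq.
\]
By (\ref{mix}), $\int|F^D|^2\le CD^{-c}$. Also $|F^D|^2$ has Lipschitz norm $O(D^C)$.

In a given fiber, put $\psi(\omega)=\int|f_2|^2\,dn$. Then $\|\psi\|_1\le1$, and $\|\pi(n)\psi-\psi\|_1\le2e^{-\sigma/2}$ for $\|n\|\le e^{\sigma/2}$. Thus (\ref{equi}) gives
\[
\int_\Omega|F^D|^2\psi\le C(D^{-c}+D^Ce^{-c\sigma}).
\]
The lemma follows if $\epsilon$ is small enough.
\end{proof}

Say that a polynomial $Q=\sum_mz^mQ_m$ has \emph{size at most $T$} if its degree is at most $T$ and
\[
\sum_m\int_Se^{|s|}\|(Q_m)^\mu_s\|_\Lip\,ds\le e^T.
\]
The next lemma is the only place where we use $r\ge4$.

\begin{lemma}\label{isol}
Put $R=R_j$. Let $Q$ have size at most $T$, where $R^{\delta/2}\le T\le R^{3\delta/2}$, and suppose that $R_i\ge T^{1+\eta/4}$. Suppose also that
\[
\|Q\|_{(i)}\le C,\qquad|\hat Q(\lambda,z)|\le C\tau^{3/2}+R^{-4}\quad\text{for all }\lambda,z.
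\]
If $j$ is large, depending on $C$, then $\|\cG_jQ\|_{(i)}\le\frac12R^{-1/5}$.
\end{lemma}

\begin{proof}
Take $\|f\|_i\le1$. Let $\bar Q$ be obtained from $Q$ by replacing each $(Q_m)^\mu_s$ by its mean over $\Omega$. Let $\bar Q^A$ and $\cG_j^A$ be obtained from $\bar Q$ and $\cG_j$ by replacing $\Pi(s)$ by $\Pi(e^{a(s)})$. These two operators are given by measures on $\Z\times\fa$, with Fourier transforms $\hat Q$ and $\hat\cG_j$. We have
\begin{equation}\label{abelianize}
\|(\bar Q-\bar Q^A)f\|+\|(\cG_j\bar Q-\cG_j^A\bar Q^A)f\|\le CR_{j+1}e^T[f]=O(R^{-\infty}).
\end{equation}
Here we used $\|\Pi(s)f-\Pi(e^{a(s)})f\|\le\|n(s)\|^\theta[f]$ and Lemma \ref{model}. Apply $Q$ to bounded functions of $(t,a)$ alone and integrate over $\Omega$. This shows that the total variation of $\bar Q^A$ is at most $\|Q\|_{(i)}$. Therefore $h=(Q-\bar Q)f$ satisfies $\|h\|\le C$.

We first estimate $\cG_jh$. Let $s'_m$ be an independent copy of the walk $s_m$. In any fiber, the squared norm of $\cG_jh$ is
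\begin{equation}\label{square}
\sum_{m,m'}c_mc_{m'}\,\E\,\big(\Pi(s_m)z^mh,\ \Pi(s'_{m'})z^{m'}h\big).
\end{equation}
Outside of an event of probability $O(e^{-\theta T})$, both $\|n_m\|$ and $\|n'_{m'}\|$ are at most $e^T$. In that case $\Pi(n_m)z^mh$ is an integral of terms $F_1f_1$ with $\int F_1=0$, and the integral of $\|F_1\|_\Lip\|f_1\|_i$ is at most $e^{CT}$. The same holds for $\Pi(n'_{m'})z^{m'}h$. By Lemma \ref{decor}, there is a constant $C_1$ such that the inner product in (\ref{square}) is at most $e^{-T}$ unless $|a_m-a'_{m'}|\le C_1T$.

Majorize the indicator function of the unit ball by a nonnegative function whose Fourier transform is supported in the unit ball. This gives
\[
\sum_{m,m'}c_mc_{m'}\,\mathbb P\big(|a_m-a'_{m'}|\le C_1T\big)\le CT^r\int_{|\lambda|\le1/(C_1T)}|\hat\cG_j(\lambda,1)|^2\,d\lambda.
\]
For small $\lambda$ we have $|1-\hat\nu(\lambda)|\ge c(|\lambda(v)|+|\lambda|^2)$. Use (\ref{Ghat}) and integrate first in the variable $\lambda(v)$. The integral is then at most
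\[
C\int_{\R^{r-1}}e^{-cR|\lambda'|^2}|\lambda'|^{-2}\,d\lambda'=CR^{-(r-3)/2},
\]
as $r-1>2$. Thus
\begin{equation}\label{fluct}
\|\cG_jh\|\le CT^{r/2}R^{-1/4}+O(R^{-\infty})\le CR^{-1/4+1/40}.
\end{equation}

It remains to bound the total variation of $\cG_j^A\bar Q^A$. This measure on $\Z\times\fa$ has a density which is bounded by $C\iint|\hat\cG_j\hat Q|\,d\lambda\,|dz|$. For fixed $\lambda$, we have $\tau\ge\frac12|z-z_\lambda|$ for some $z_\lambda$ on the unit circle. So by (\ref{Ghat}) and (\ref{nuhat}), the density is $O(R^{-3/2-r/2})$.

The measure is supported in $0\le m\le3R_{j+1}$. By the size bound on $Q$ and Chernoff's inequality for the walk, its variation outside of the set $|a-mv|\le R^{1/2+\delta}$ is at most
\[
CR_{j+1}e^T\exp(-cR^{2\delta-\eta})=O(R^{-\infty}).
\]
Its total variation is therefore $O(R^{-1/2+\eta+r\delta})$. Together with (\ref{abelianize}) and (\ref{fluct}), this proves the lemma.
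\end{proof}

\subsection{The induction on scales}

We may assume that $\|V\|\le1$ and $\|\cG_{<0}V\|\le\frac12$. Consider the following statement.

\smallskip
\noindent$(H_j)$\quad $1-\cG_{<j}V$ has a bounded inverse $U_j$ on $\cE$, and the operator $\Theta_j=\cG_jVU_j$ satisfies $\|\Theta_j\|_{(j,j)}\le R_j^{-1/6}$.

\begin{lemma}\label{trunc}
Suppose that $(H_l)$ holds for all $l<j$. Then $U_j$ exists, and
\begin{equation}\label{Ubounds}
\|U_j\|_{(j)}\le C,\qquad\|U_j\|\le R_j^C,\qquad\|U_{l+1}-U_l\|_{(l)}\le CR_l^{-1/6}\quad(l<j).
\end{equation}
For large $R\ge R_j$ there is a polynomial $\tilde U_j$, of size at most $R_jR^{o(1)}$, such that $\|U_j-\tilde U_j\|=O(R^{-\infty})$. The norms $|\cdot|_b$ of its coefficients are bounded in terms of $R$ and $b$. All of these bounds are uniform in $j$.
\end{lemma}

\begin{proof}
We have $1-\cG_{<l+1}V=(1-\Theta_l)(1-\cG_{<l}V)$. By (\ref{Gflat}), the norm of $\Theta_l$ from $\|\cdot\|$ to $\|\cdot\|_l$ is at most $CR_{l+1}\|U_l\|$. As $R_l^{-1/6}\le\frac12$, the series $\sum_i\Theta_l^i$ therefore converges on $\cE$, and
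\begin{equation}\label{step}
U_{l+1}=U_l(1-\Theta_l)^{-1}=U_l+U_l(1-\Theta_l)^{-1}\Theta_l.
\end{equation}
Since $\prod_l(1-R_l^{-1/6})^{-1}$ converges, this gives the first and third bounds in (\ref{Ubounds}). It also gives $\|U_{l+1}\|\le CR_{l+1}\|U_l\|$. The second bound follows, because $\prod_{l\le j}CR_l\le R_j^{C'}$.

Put $q=\lceil(\log R)^2\rceil$ and define
\[
\tilde U_0=\sum_{i\le q}(\cG_{<0}V)^i,\qquad\tilde U_{l+1}=\tilde U_l\sum_{i\le q}(\cG_lV\tilde U_l)^i.
\]
Put $\epsilon_l=\|U_l-\tilde U_l\|$. The norm of $\cG_lV\tilde U_l-\Theta_l$ from $\|\cdot\|$ to $\|\cdot\|_l$ is at most $CR_{l+1}\epsilon_l$. As long as this is at most $\frac14$, the resolvent identity and (\ref{Ubounds}) give
\[
\epsilon_{l+1}\le R_{l+1}^C\big(\epsilon_l+(3/4)^q\big).
\]
By induction, $\epsilon_l\le R^{C'}(3/4)^q=O(R^{-\infty})$ for all $l\le j$.

As a polynomial in the noncommuting letters $zL_0$ and $V$, the degree of $\tilde U_j$ is at most $D=(4q)^{j+1}R_j$. Since $j=O(\log\log R)$, we have $D=R_jR^{o(1)}$. The coefficients of $\tilde U_j$ are nonnegative and are dominated by those of the formal series $\sum_i(\cG_{<j}V)^i$. So they are at most $1$. There are at most $2^{D+1}$ words, and by (\ref{leibniz}) each has norm at most $C_b^D$. The remaining claims follow.
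\end{proof}

Being a norm limit of polynomials, $U_j$ preserves the modes with given $(\lambda,z)$. The mode with $F=1$ has $[f]=0$. So by (\ref{Ubounds}) and Lemma \ref{self}, for all $\lambda$ and $z$,
\begin{equation}\label{mean}
|\langle VU_j1,1\rangle|\le C(\tau^{3/2}+e^{-cR_j}).
\end{equation}

\begin{lemma}\label{induction}
If $g$ is close enough to $g_0$ then $(H_j)$ holds for all $j$.
\end{lemma}

\begin{proof}
We show that there is a $j_0$, independent of $g$ and $\mu$, such that for $j\ge j_0$ the statements $(H_l)$, $l<j$, imply $(H_j)$. This is enough. Indeed, by (\ref{Gflat}) and Lemma \ref{trunc}, $(H_j)$ holds for all $j<j_0$ once $\|V\|$ is small.

Put $R=R_j$ and $W_l=VU_l$. Call $l$ \emph{intermediate} if $R^{\delta/2}\le R_l\le R^\delta$. For such $l$, let $\tilde U_l$ be given by Lemma \ref{trunc}, with parameter $R$. The polynomial $Q=V\tilde U_l$ has size at most $T=R_l^{1+\eta/2}$. By (\ref{Ubounds}) and (\ref{mean}), it satisfies the hypotheses of Lemma \ref{isol} with $i=l+1$. Hence
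\begin{equation}\label{inter}
\|\cG_jW_l\|_{(l+1)}\le R^{-1/5}\qquad\text{for intermediate }l.
\end{equation}

Put $\gamma_i=\|\cG_jW_i\|_{(i)}$ for $i\le j$. By (\ref{step}),
\[
\|\cG_j(W_{i+1}-W_i)\|_{(i)}\le2R_i^{-1/6}\gamma_i\qquad(i<j).
\]
So if $l$ is intermediate and $l<i\le j$, then
\begin{equation}\label{chain}
\gamma_i\le R^{-1/5}+2\sum_{i'=l}^{i-1}R_{i'}^{-1/6}\gamma_{i'}.
\end{equation}
Taking $i=l+1$ gives $\gamma_{l+1}\le R^{-1/5}+R^{-\delta/13}\gamma_l$.

The number of intermediate indices is at least $\lfloor\log2/\log(1+\eta)\rfloor$, which exceeds $1+40/\delta$. At the first of them we have the trivial bound $\gamma_l\le CR_{j+1}\le R^2$. So at the last of them,
\[
\gamma_l\le2R^{-1/5}+R^{2-40/13}\le3R^{-1/5}.
\]
Now use (\ref{chain}) with this last $l$. Since $2\sum_{i'\ge l}R_{i'}^{-1/6}\le\frac12$, induction on $i$ gives $\gamma_i\le3R^{-1/5}$ for $l\le i\le j$. Finally, (\ref{Gflat}) gives
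\[
\|\Theta_j\|_{(j,j)}\le3R^{-1/5}+Ce^{-c_1R}\le R^{-1/6}.\qedhere
\]
\end{proof}

Consider the modes with $(\lambda,z)=(0,1)$. By (\ref{Ubounds}), the functions $U_j1$ converge in $L^2(\Omega/M)$. By Lemma \ref{self} their limit is $\phi_\mu$. Thus
\begin{equation}\label{phi}
\phi_\mu\in L^2(\Omega/M),\qquad\|U_j1-\phi_\mu\|_2\le CR_j^{-1/6}.
\end{equation}
By Lemma \ref{trunc}, the $\phi_\mu$ can be approximated in $L^2$, uniformly in $\mu$, by functions with uniformly bounded Lipschitz norms. So they form a precompact subset of $L^2$, and $\mu\mapsto\phi_\mu$ is $L^2$-continuous. Since $\phi_\mu\ge0$ is fixed by an operator with a positive kernel, its zero set is $S$-invariant modulo null sets. By ergodicity, $\phi_\mu>0$ almost everywhere.

\subsection{End of the proof}

Take $Y=S$. The operator $U_j$ preserves the functions supported in $t\ge0$. On them it therefore agrees with the formal power series $(1-\cG_{<j}V)^{-1}$, which exists because the constant term of $1-\cG_{<j}V$ is $Z^{-1}$. Put $U'_j=(1-V\cG_{<j})^{-1}$. Its transpose is the series $U_j$ for the transposed data. By (\ref{transpose}), right multiplication by $U'_j$ obeys the transposed forms of the estimates in Lemma \ref{trunc}.

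Let $\cJ=\sum_mb_m(zL_0)^m$ be a finite sum, with $0\le b_m\le1$ and with $b_m=0$ for $m\le R'$. Suppose that $R'\ge R_j$. We claim that for $l\le j$ and $j'\in\{j,j+1\}$, as elements of $\cE$,
\begin{equation}\label{twosided}
\|U_{j'}\cJ U'_j-U_l\cJ U'_l\|\le CR_l^{-1/6}(R')^{-r/2}.
\end{equation}
Indeed, $\|\cJ^T\|_j\le C(R')^{-r/2}$ by (\ref{flat}). So by transposition,
\[
\|\cJ U'_j\|\le C(R')^{-r/2},\qquad\|\cJ(U'_j-U'_l)\|\le CR_l^{-1/6}(R')^{-r/2}.
\]
We also have $\|L_0U'_j\|+\|L_0U'_l\|\le R_j^C$. Hence by (\ref{flat}), the seminorms $[\cdot]$ of these two series are $O(R_j^Ce^{-2c_1R'})$, and the same two bounds hold for $\|\cdot\|_j$. Apply $U_{j'}-U_l$ to the first series and $U_l$ to the second. The claim follows from (\ref{Ubounds}).

Now put $\cR_j=U_j\cG_{<j}=\cG_{<j}U'_j$. One checks directly that
\[
\cR_{j+1}-\cR_j=U_{j+1}\cG_jU'_j.
\]
As formal series, the $\cR_j$ converge to $(1-zL_0-V)^{-1}=Z\sum_tz^tL^t$. Let $t$ be a large integer, and let $i$ be the largest index with $R_i\le t^{1-\eta}$. Then $R_i\ge t^{1-2\eta}$. Write $[z^t]$ for the coefficient of $z^t$. Summing (\ref{twosided}) over $j\ge i$, with $l=i$ and $\cJ=\cG_j$, gives
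\begin{equation}\label{decomp}
ZL^t=[z^t]\cR_i+[z^t]\,U_i(\cG-\cG_{<i})U'_i+O(R_i^{-1/6-r/2}).
\end{equation}
By the choice of $\eta$, the last term is $o(t^{-r/2})$.

By Lemma \ref{trunc} with $R=t$, the series $U_i$ and $U'_i$ differ by $O(t^{-\infty})$, as operators, from polynomials of degree less than $t/8$. We have
\[
\cR_i=Z+U_i\big(Z(\cG_{<i}-1)+z\cG_{<i}(L-ZL_0)\big).
\]
The expression in parentheses is an element of $\cE$ whose norm and degree are $O(R_i)$. So the first term in (\ref{decomp}) is $O(t^{-\infty})$. For the same reason, the terms of $\cG-\cG_{<i}$ of degree at most $t/2$ contribute $O(t^{-\infty})$. The terms of degree greater than $t$ contribute nothing. We can therefore replace $\cG-\cG_{<i}$ by $\cJ=\sum_{t/2<m\le t}(zL_0)^m$.

Let $\epsilon>0$. Using (\ref{twosided}) again, replace $i$ by a large fixed index $l$. Then replace $U_l$ and $U'_l$ by the polynomials of Lemma \ref{trunc}, with a large fixed $R$. We obtain polynomials $\sum_mz^mQ_m$ and $\sum_mz^mQ'_m$, whose degrees and norms $|\cdot|_b$ are bounded independently of $t$ and $\mu$, such that for all large $t$,
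\begin{equation}\label{approx}
\Big\|ZL^t-\sum_{m,m'}Q_mL_0^{t-m-m'}Q'_{m'}\Big\|\le\epsilon\,t^{-r/2}.
\end{equation}
By (\ref{phi}) we can also arrange that $\sum_m\Op_\mu(Q_m)1$ and $\sum_m\Op_{\iota\mu}(Q_m'^{\,T})1$ are within $\epsilon$ of $\phi_\mu$ and $\phi_{\iota\mu}$, respectively, in $L^2$.

To pass to real times and to a single value of $H$, multiply on the right by $L^u=e^{-u\Lambda(\mu)}p_u$, with $u\in[1,2]$. For any kernel $Q$ in $\cE$,
\[
(QL^u)^\mu_{e^H}(\omega)=\int_\fa\int_NQ^\mu_{e^an}(\omega)\,(L^u)^\mu_{n^{-1}e^{H-a}}(\omega e^an)\,dn\,da.
\]
Use the Gaussian decay of $L^u$ and the Cauchy--Schwarz inequality in $n$. The result is that the left side has norm at most $C\|Q\|$ in $L^2(\Omega)$, for every $H$.

Take $H=(t+u)v$, $x=\omega o$ and $y=\omega e^Ho$. By (\ref{approx}), the function $Zt^{r/2}e^{(\rho+\mu)(H)}L^{t+u}(x,y)$ is within $C\epsilon$, in $L^2(\Omega)$, of
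\begin{equation}\label{last}
\sum_{m,m'}\iint Q_m(x,x')\;t^{r/2}e^{(\rho+\mu)(H)}L_0^{t-m-m'}(x',y')\;(Q'_{m'}L^u)(y',y)\,dx'\,dy'.
\end{equation}
Write $x'=\omega so$ and $y'=\omega e^Hw_0s'o$. Conjugation by $e^{-H}$ contracts $N$, and conjugation by $e^H$ contracts $w_0Nw_0^{-1}$. So for bounded $s$ and $s'$,
\[
H(x',y')=H-a(s)-\iota a(s')+o(1).
\]
By (\ref{modelLLT}), the middle factor in (\ref{last}) tends to $\beta_\mu\,e^{(\rho+\mu)(a(s))}e^{(\rho+\iota\mu)(a(s'))}$. By the bound on $\nu^{*m}$ in Lemma \ref{model}, it is at most $Ce^{C(|s|+|s'|)}$ for all $s$ and $s'$. Hence, uniformly, (\ref{last}) differs by $o(1)$ from
\[
\beta_\mu\Big(\sum_m\Op_\mu(Q_m)1\Big)(\omega)\;\Big(\Op_{\iota\mu}(L^u)\sum_m\Op_{\iota\mu}(Q_m'^{\,T})1\Big)(\omega e^Hw_0).
\]
Since $\Op_{\iota\mu}(L^u)$ fixes $\phi_{\iota\mu}$, this is within $C\epsilon$ of $\beta_\mu\,\phi_\mu(\omega)\,\phi_{\iota\mu}(\omega e^Hw_0)$ in $L^1(\Omega)$.

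Finally, $\mu(H)-(t+u)\Lambda(\mu)=(t+u)I(v)$, and both $\beta_\mu$ and $Z(\mu)$ are $\iota$-invariant. As $\epsilon$ was arbitrary, we obtain (\ref{mainformula}) with
\[
\Phi_v=\big(\beta_\mu/Z(\mu)\big)^{1/2}\chi^{-1/2}\phi_\mu,\qquad v=\nabla\Lambda(\mu).
\]
This proves Proposition \ref{main}.\qed

\section{Proof of Proposition \ref{bulk}}

Take $B$ to be a neighborhood of $2\rho$. The function $J(H)\,k(t,\omega o,\omega e^Ho)$, multiplied by $\chi(\omega)\chi(\omega e^H)$, has integral $\bar\chi$ over $\Omega\times\fa_+$. This is the conservation of heat. For small $\lambda\in\fa^*$,
\begin{equation}\label{laplace}
\langle\Op_{\rho+\lambda}(p_t)1,1\rangle=\int_{\fa_+}\int_\Omega p_t(\omega o,\omega e^Ho)\,\varphi_\lambda(H)\,J(H)\,d\omega\,dH,
\end{equation}
where $\varphi_\lambda(H)=\int_Ke^{(2\rho+\lambda)(a(ke^H))}dk$ is a spherical function. It satisfies $\varphi_0=1$, and the standard lower bound $\varphi_\lambda(H)\ge ce^{\lambda(H)}$.

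Taking $\lambda=0$ gives $\Lambda(\rho)=0$. By (\ref{annealed}) and the semigroup property, (\ref{laplace}) is $O(e^{t\Lambda(\rho+\lambda)})$. Take $\lambda$ to be $\pm t^{-1/2}$ times the elements of a basis. Then Markov's inequality shows that the heat outside of the region $|H-t\ell|\le D\sqrt t$ has mass $O(e^{-cD})$.

Since $\Lambda(\rho)=0$, we have $I(\ell)=\rho(\ell)$ and $\nabla I(\ell)=\rho$. So inside this region,
\[
\rho(H)+tI(H/t)=2\rho(H)+\frac{\langle H-t\ell,H-t\ell\rangle_\fa}{4t}+o(1).
\]
Also $J(H)e^{-2\rho(H)}$ tends to a positive constant, and $\Phi_{H/t}\to\Phi_\ell$ in $L^2$. As $\iota\ell=\ell$, Proposition \ref{main} now gives the first claim, up to a constant factor in the second term. To find that factor, integrate against $\chi(\omega)\chi(\omega e^H)$. By mixing, the second term as written has an integral tending to $\bar\chi^{-1}(\int\Phi\chi)^2=\bar\chi$. Hence the factor is $1$.

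It remains to prove (\ref{hodge}). Let $u_\mu\in C^\theta(\Omega/M)$ be the dominant eigenfunction of $\Op_{-\mu}(p_1)$, chosen holomorphic in $\mu$ and with $u_\rho=\chi^{1/2}$. It is an eigenfunction of $\Op_{-\mu}(p_t)$ for all $t$. Therefore
\[
so\longmapsto(\chi^{-1/2}u_\mu)(\omega s)\,e^{(\rho-\mu)(a(s))}
\]
is an eigenfunction of $\Delta_g$ on the leaf through $\omega$, with eigenvalue $\Lambda(\mu)$. The leafwise derivatives of $u_\mu$ are continuous, and holomorphic in $\mu$, because $p_1$ is smooth with Gaussian decay. Write
\[
\chi^{-1/2}u_{\rho+\epsilon\lambda}=\exp(\epsilon u+\epsilon^2u'+\cdots).
\]
The terms of order $\epsilon$ and $\epsilon^2$ in the eigenvalue equation are
\[
\operatorname{div}_g(du-\alpha_\lambda)=\lambda(\ell),\qquad\Delta_gu'+|du-\alpha_\lambda|_g^2=\langle\lambda,\lambda\rangle_{\fa^*}.
\]
The measure $\mathbf m$ is a multiple of $\phi_\rho\chi^{1/2}d\omega$. The equation $\Op_\rho(p_t)\phi_\rho=\phi_\rho$ says that it is invariant under the leafwise heat flow, so $\int\Delta_gu'\,d\mathbf m=0$. Integrating the second equation against $\mathbf m$ gives (\ref{hodge}).\qed

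\end{document}
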